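\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\freep}{\mathop{*}\nolimits}
\newcommand{\sub}[1]{\par\bigskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainC}{Theorem C}
\newtheorem*{MainD}{Theorem D}
\newtheorem*{CorE}{Corollary E}
\newtheorem*{quest}{Question}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Finite generation, resonances and linearity for groups of plane polynomial automorphisms}
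\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field. The group of polynomial automorphisms of $K^2$ with Jacobian $1$ has nonlinear finitely generated subgroups, unless $K$ is algebraic over a finite field. In characteristic $p$ this answers a question of Mathieu. By contrast, in characteristic $p$ every finitely generated group of automorphisms with a fixed point is linear. For $S\subset\GL(2,K)$, we give a necessary condition for the linearity of the group of automorphisms fixing the origin with differential in $S$. It is sufficient under finiteness hypotheses, but not in general.
\end{abstract}

\section*{Introduction}

A group is {\it linear} if it embeds in $\GL(d,L)$ for some $d$ and some field $L$. It is {\it linear over a ring} if the same holds for a commutative ring $L$. We write FG for ``finitely generated''.

Let $K$ be a field with prime field $k$, and let $\Aut K^2$ be the group of polynomial automorphisms of the plane. We consider the subgroup $\SAut K^2$ of automorphisms with Jacobian $1$, the stabilizer $\Aut_0K^2$ of the origin and, for a subgroup $S\subset\GL(2,K)$, the group
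\[\Aut_SK^2=\{\phi\in\Aut_0K^2\mid \mathrm d\phi_{\bf 0}\in S\}.\]

Cornulier \cite{Co} showed that $\Aut K^2$ is nonlinear in characteristic zero, and asked for a nonlinear FG subgroup. Mathieu \cite{M1} found such subgroups in $\Aut_0\Q^2$; he reports that Boutonnet and Furter independently found one in $\Aut\Q^2$. He also proved that all FG subgroups of $\Aut K^2$ are linear if $K\subset\overline\F_p$. For fields containing $\F_p(t)$, the problem is raised in \cite{M1} and is still listed as open in \cite{M3}. Our first theorem settles it.

\begin{MainA}
If $K$ is not algebraic over a finite field, then $\SAut K^2$ has FG subgroups which are not linear, even over a ring. The following are examples.

(A.1) If $\ch K=p$ and $t\in K$ is transcendental, the group generated by
\[(x+1,\,y),\qquad (tx,\,t^{-1}y),\qquad (y,\,y^p-x).\]

(A.2) If $\ch K=0$, the group generated by
\[(x+1,\,y),\qquad(x,\,y+1),\qquad(x,\,y+x^2),\qquad(x+y^2,\,y).\]
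\end{MainA}

Mathieu's examples fix the origin and involve Jacobians of infinite order. One of them is the Dru\c tu--Sapir group \cite{DS}. He proved in \cite{M3} that the FG subgroups of $\SAut K^2\cap\Aut_0K^2$ are linear when $\ch K=0$, so a group as in (A.2) cannot have a fixed point. In characteristic $p$, a fixed point alone forces linearity.

\begin{MainB}
If $\ch K=p$, every FG subgroup of $\Aut_0K^2$ is linear. The same holds for every FG subgroup of $\Aut K^2$ with a finite orbit in $\overline K^2$.
\end{MainB}

Thus all FG subgroups of $\Aut K^2$ are linear exactly when $K$ is algebraic over a finite field. All FG subgroups of $\Aut_0K^2$ are linear exactly when $\ch K>0$.

We turn to the linearity of $\Aut_SK^2$. Sufficient conditions are given in \cite{M1} and \cite{M2}. For $S\subset\SL(2,K)$, the criteria of \cite{M3} give an almost complete answer, which is stronger in characteristic zero than in characteristic $p$. For subgroups of $\GL(2,K)$ a new phenomenon appears.

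Let $\delta\subset K^2$ be a line, with stabilizer $S_\delta$ in $S$. An element $g\in S_\delta$ acts by a scalar $a(g)$ on $K^2/\delta$ and by a scalar $b(g)$ on $\delta$. Set
\[\Lambda_\delta=\{(a(g),b(g))\mid g\in S_\delta\},\qquad \chi_n(a,b)=ba^{-n}.\]
Let $k_\delta\subset K$ be the field generated by the elements $b$ with $(1,b)\in\Lambda_\delta$. An integer $n\ge2$ is a {\it resonance} of $\delta$ if there are $g_1,\dots,g_r\in\Lambda_\delta$ such that the $a(g_i)$ are multiplicatively independent, while the $\chi_n(g_i)$ are algebraically dependent over $k_\delta$. A line with a resonance is {\it resonant}. For instance, if $\Lambda_\delta$ is generated by $(t,2t^5)$ in $\Q(t)$, the only resonance is $5$.

\begin{MainC}
(C.1) If $\Aut_SK^2$ is linear over a ring, then each line has only finitely many resonances.

(C.2) Conversely, let $S$ be FG and let each line have only finitely many resonances. Then $\Aut_SK^2$ is linear in each of the following cases:

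(i) no line is resonant;

(ii) $K$ is a FG field, and only finitely many groups $\Lambda_\delta$ come from resonant lines (for instance, these lines form finitely many $S$-orbits);

(iii) $K$ is a FG field of characteristic $p$, and the resonances of all the lines have a common bound.
\end{MainC}

One would like to drop the hypotheses (i)--(iii). Let $F_\delta$ be the group of shears along $\delta$ which are tangent to the identity at the origin. Mathieu \cite{M3} distinguishes two obstructions to linearity: the groups $S_\delta\ltimes F_\delta$ must be linear of bounded degree, and their representations must be glued to one of $S$. The best possible statement would be that the second obstruction never occurs. This is false, even when $K$ and $S$ are FG.

\begin{MainD}
Let $K=\Q(s,z,u)$. There is a FG subgroup $S\subset\GL(2,K)$ such that each line has at most one resonance and each group $S_\delta\ltimes F_\delta$ is linear of degree $6$, but $\Aut_SK^2$ is not linear, even over a ring.
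\end{MainD}

We do obtain exact criteria in the following situations.

\begin{CorE}
(E.1) Let $K$ and $S$ be FG. Each line has finitely many resonances if and only if all the subgroups $\langle S,F_{\delta_1},\dots,F_{\delta_r}\rangle$ are linear.

(E.2) Let $S\subset\SL(2,K)$, and let $S$ or $K$ be FG. Then $\Aut_SK^2$ is linear if and only if, for each $\delta$, multiplicatively independent elements of $a(S_\delta)$ are algebraically independent over $k$.

(E.3) Let $K$ be a finite extension of $\F_p(t)$ and let $S$ be FG. Then $\Aut_SK^2$ is linear if and only if no subgroup of $S$ isomorphic to $\Z^2$ is diagonalizable over $K$.
\end{CorE}

Assertion (E.2) overlaps with the criteria of \cite{M3}; its point is that the characteristic plays no role. We have no exact criterion for an arbitrary $S$. In particular we cannot answer the following.

\begin{quest}
Does (C.2)(iii) hold in characteristic zero?
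\end{quest}

Section 1 collects preliminaries. Theorem A is proved in Section 2, and (C.1) in Section 3. The latter proof extends Mathieu's use \cite{M1} of the ideas of Borel and Tits \cite{BT}.

Section 4 contains the construction behind all our linear representations. The operators $1+te$ with $e^2=0$, and the ping-pong on leading terms, are taken from \cite{M1}. For related uses of a transcendental parameter in amalgams, see \cite{Sh}, \cite{DT} and \cite{WY}. What we add is to place twisted representations at the vertices of a finite graph, and to close the cycles of the graph by multiplicative relations between field embeddings. This gives Theorem B in Section 5 and (C.2) in Section 6. The last two sections prove Theorem D and Corollary E.

\section{The Groups $\Aut_SK^2$ and their Characters}

This section fixes the notation and recalls two results of Mathieu.

\sub{1.1 A free product}
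For each line $\delta$, choose a nonzero vector $v_\delta\in\delta$ and a nonzero linear form $\ell_\delta$ vanishing on $\delta$. For $n\geq2$, let $F_{\delta,n}\simeq K$ be the group of automorphisms $w\mapsto w+c\,\ell_\delta(w)^nv_\delta$, where $c\in K$. Then $F_\delta=\bigoplus_{n\ge2}F_{\delta,n}$. An element $g\in S_\delta$ acts on $F_{\delta,n}$ as multiplication by $\chi_n(a(g),b(g))$. We write $\chi_{\delta,n}$ for this character of $S_\delta$, or of $\Lambda_\delta$.

It follows from van der Kulk's theorem \cite{vdK} that
\[\Aut_SK^2=S\ltimes\freep_\delta F_\delta,\]
see \cite[\S7.1]{M1} or \cite[\S2.7]{M3}. If $\Pi$ is an $S$-stable set of pairs $(\delta,n)$, let $G(S,\Pi)$ be the subgroup generated by $S$ and the $F_{\delta,n}$ with $(\delta,n)\in\Pi$. It has the same kind of decomposition, with $F_\delta$ replaced by the sum $F_\delta^\Pi$ of these $F_{\delta,n}$.

\begin{lemma}[Mathieu]\label{ring}
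If $\Aut_SK^2$ is linear over a ring, then it is linear.
\end{lemma}

\begin{proof}
By \cite[\S2.3]{M1}, this holds for any group in which two nontrivial normal subgroups never commute. The group $G_1=\freep_\delta F_\delta$ has that property, being a free product of at least three nontrivial groups. It remains to see that its centralizer is trivial, since then every nontrivial normal subgroup of $\Aut_SK^2$ meets $G_1$ nontrivially.

Let $\phi g$ centralize $G_1$, with $\phi\in G_1$ and $g\in S$. Then $\phi F_{g\delta}\phi^{-1}=F_\delta$, so $g\delta=\delta$ and $\phi\in F_\delta$ for all $\delta$. Hence $\phi=1$, and $g$ is a homothety acting trivially on $F_{\delta,2}$. So $g=1$.
\end{proof}

\sub{1.2 Conjugate characters}
Fix an uncountable algebraically closed field $\Omega\supset K$ of cardinality larger than that of $K$. Let $\bar k$ be the algebraic closure of $k$ in $\Omega$. An {\it embedding} will mean the restriction to $K$ of a $\bar k$-homomorphism $\bar kK\to\Omega$. The inclusion is denoted by $\iota$.

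Let $\chi,\psi$ be characters of a group $\Lambda$ with values in extensions of $k$. They are {\it conjugate} if they have the same kernel in the group algebra $k[\Lambda]$. Equivalently, some isomorphism $k(\chi(\Lambda))\to k(\psi(\Lambda))$ carries $\chi$ to $\psi$.

Let $\Lambda$ be abelian and let $\Lambda'$ be a subgroup. We call $\psi$ {\it generic over} $\Lambda'$ if it maps any family which is independent in $\Lambda/\Lambda'$ to an algebraically independent family over $k(\psi(\Lambda'))$. Thus $n$ is not a resonance of $\delta$ exactly when $\chi_{\delta,n}$ is generic over $\Ker a\subset\Lambda_\delta$.

\begin{lemma}\label{generic}
Let $\Lambda/\Lambda'$ be torsion-free. Two characters which are generic over $\Lambda'$ and have conjugate restrictions to $\Lambda'$ are conjugate. In particular, if $a(S_\delta)$ is torsion-free, the characters $\chi_{\delta,n}$ for which $n$ is not a resonance are all conjugate.
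\end{lemma}

\begin{proof}
Each element of $k[\Lambda]$ is a Laurent polynomial, with coefficients in $k[\Lambda']$, in elements which are independent modulo $\Lambda'$. So the kernel of a generic character is generated by the kernel of its restriction.
\end{proof}

\sub{1.3 Neat subgroups}
Let $E(S)\subset K^*$ be the group generated by those eigenvalues of elements of $S$ which lie in $K$. We call $S$ {\it neat} if $E(S)$ is torsion-free.

\begin{lemma}\label{neat}
A FG group $S$ has a neat subgroup of finite index. If $K$ is also FG, then $E(S)$ is FG.
\end{lemma}

\begin{proof}
Let $S\subset\GL(2,R)$, where $R\subset K$ is a FG ring, and let $\bar R$ be the integral closure of $R$ in $K$. Then $E(S)\subset\bar R^*$. If $K$ is FG, we may choose $R$ with fraction field $K$. Then $\bar R$ is a FG domain, so $\bar R^*$ is FG \cite[ch.~2]{La}.

Choose maximal ideals $\mathfrak m_1,\mathfrak m_2$ of $R$, with distinct residue characteristics if $\ch K=0$. Their residue fields are finite. The elements of $S$ congruent to $1$ modulo both ideals form a subgroup $S'$ of finite index. All elements of $E(S')$ are congruent to $1$ modulo the primes of $\bar R$ above $\mathfrak m_1$ and $\mathfrak m_2$. The only root of unity with this property is $1$.
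\end{proof}

Replacing $S$ by a subgroup of finite index does not affect the linearity of $G(S,\Pi)$, by induction of representations. Nor does it affect the resonances: the $g_i$ may be replaced by powers, and $k_\delta$ changes by an algebraic extension.

\sub{1.4 Abelian normal subgroups}
Let $L$ be algebraically closed, and let $V\subset\GL(d,L)$ be an abelian group normalized by a group $C\subset\GL(d,L)$. Let $A$ be the algebra spanned by $V$, and let $J$ be its nilradical. Then $A/J\simeq L^q$ with $q\le d$, and $C$ acts on $A/J$ by permuting the factors.

Set $V_j=V\cap(1+J^j)$ for $j\ge1$. The group $V/V_1$ embeds in $(L^*)^q$. The map $v\mapsto v-1$ embeds $V_j/V_{j+1}$ in $J^j/J^{j+1}$, compatibly with $C$.

\section{Nonlinear FG Subgroups of $\SAut K^2$}

Here we prove Theorem A. If a FG group lies in $\GL(d,R)$, the ring $R$ can be taken to be FG. Its nilradical $\mathfrak r$ is then nilpotent, and $R/\mathfrak r$ embeds in a finite product $L_1\times\dots\times L_m$ of algebraically closed fields.

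\sub{2.1 A polynomial identity}
For $n\geq 1$, consider the Capelli polynomial
\[c_n(X_1,\dots,X_n;Y)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,X_{\pi(1)}YX_{\pi(2)}Y\cdots X_{\pi(n)}Y.\]

\begin{lemma}\label{capelli}
Let $\Gamma$ be a FG group which is linear over a ring, and let $V$ be an abelian normal subgroup of exponent $p$. For large $n$ and all $X_i,Y\in\Z[\Gamma]$, the element $c_n(X_1,\dots,X_n;Y)$ acts nilpotently on $V$.
\end{lemma}

\begin{proof}
Call a $\Gamma$-module {\it small} if it embeds in a FG module $M$ over a commutative ring $B$, on which $\Gamma$ acts $B$-linearly. If $M$ has $e$ generators, its endomorphism ring is a quotient of a subring of the $e\times e$ matrices over $B$. Since $c_n$ is multilinear and alternating in the $X_i$, it vanishes on $M$ for $n>e^2$. So it suffices to find a finite filtration of $V$ with small quotients.

Let $\Gamma\subset\GL(d,R)$ as above, and let $V^i$ be the kernel of $V\to\prod_{j\le i}\GL(d,L_j)$. Then $V^{i-1}/V^i$ is an abelian subgroup of $\GL(d,L_i)$ normalized by the image of $\Gamma$. We filter it as in \S1.4. The first quotient is a subgroup of $(L_i^*)^q$ killed by $p$, so it is finite and hence small. The other quotients are clearly small. Finally, $V^m$ is filtered by the congruence subgroups of levels $\mathfrak r^j$. The quotients embed in the modules of $d\times d$ matrices over $\mathfrak r^j/\mathfrak r^{j+1}$.
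\end{proof}

\sub{2.2 Proof of (A.1)}
Let $\Gamma$ be the group in (A.1). Write $D(x,y)=(tx,t^{-1}y)$ and $H(x,y)=(y,y^p-x)$. These maps are additive. So they normalize the translation group $K^2$, and conjugation gives their natural action on it. (The normalizer of the translations is studied, for another purpose, in \cite{CGL}.) Hence the translations in $\Gamma$ form a nontrivial normal subgroup $V$ of exponent $p$.

In $\Z[\Gamma]$, set $X=D+D^{-1}$ and $Y=H+H^{-1}$. On $K^2$, the element $X$ acts as multiplication by $\tau=t+t^{-1}$. Since $H^{-1}(x,y)=(x^p-y,x)$, the element $Y$ acts as $(x,y)\mapsto(x^p,y^p)$. Therefore $c_n(X,X^2,\dots,X^n;Y)$ acts as $q(\tau)Y^n$, where
\[q(\tau)=\sum_{\pi}\sgn(\pi)\,\tau^{\pi(1)+p\pi(2)+\dots+p^{n-1}\pi(n)}.\]
The largest exponent occurs only for $\pi=\id$, and $\tau$ is transcendental. So $q(\tau)\neq0$, and $q(\tau)Y^n$ is injective on $V$ for every $n$. By Lemma~\ref{capelli}, $\Gamma$ is not linear over a ring. \qed

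\sub{2.3 Two nilpotent Lie algebras}
Consider the following Lie algebras of vector fields over $\Q$:
\[\mathfrak t=\langle\partial_x,\partial_y\rangle,\qquad
\mathfrak n=\mathfrak t\oplus\langle x\partial_y,x^2\partial_y\rangle,\qquad
\mathfrak n'=\mathfrak t\oplus\langle y\partial_x,y^2\partial_x\rangle.\]
The next proof adapts the classical transitivity argument for graded Lie algebras, see \cite{Ka}.

\begin{lemma}\label{lie}
Let $\ch L=0$. If two homomorphisms $\mathfrak n\to\mathfrak{gl}(d,L)$ and $\mathfrak n'\to\mathfrak{gl}(d,L)$ agree on $\mathfrak t$ and map it to nilpotent matrices, then they vanish on $\mathfrak t$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the amalgamated product of $\mathfrak n$ and $\mathfrak n'$ over $\mathfrak t$. It has a representation $\rho$ in $\mathfrak{gl}(d,L)$ and a homomorphism $\pi$ to the vector fields. It is graded, a field with coefficients of degree $m+1$ having degree $m$.

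Let $\mathfrak g^+$ be the subalgebra generated by $x\partial_y$, $x^2\partial_y$, $y\partial_x$ and $y^2\partial_x$. The elements $X\in\mathfrak g^+$ with $[\mathfrak t,X]\subset\mathfrak t+\mathfrak g^+$ form a subalgebra containing these generators. So $\mathfrak g=\mathfrak t+\mathfrak g^+$, and $\mathfrak g_{-1}=\mathfrak t$.

The field $W=[y\partial_x,x^2\partial_y]=2xy\partial_y-x^2\partial_x$ satisfies $[W,x^m\partial_y]=-(m+2)x^{m+1}\partial_y$. So for each $m\geq1$, there is $X\in\mathfrak g_m$ with $\pi(X)=x^{m+1}\partial_y$. Then $(\ad\partial_x)^{m+1}X$ lies in $\mathfrak g_{-1}=\mathfrak t$, and applying $\pi$ shows that it equals $(m+1)!\,\partial_y$. For large $m$ it is killed by $\rho$, since $\rho(\partial_x)$ is nilpotent. Hence $\rho(\partial_y)=0$, and by symmetry $\rho(\partial_x)=0$.
\end{proof}

\sub{2.4 Proof of (A.2)}
Call the four generators $P,Q,Z,Z'$, in the order listed, and let $\Gamma$ be the group they generate. We first show that $P$ and $Q$ have finite order in any representation $\rho$ of $\Gamma$ over an algebraically closed field $L$.

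The group $N=\langle P,Q,Z\rangle$ is torsion-free and nilpotent, and the Lie algebra of its Malcev completion is $\mathfrak n$. It has a subgroup $N_1$ of finite index such that the Zariski closure of $\rho(N_1)$ is connected. This closure is the direct product of a torus and a unipotent group $U$. If $P^M,Z^M\in N_1$, then $[P^M,[P^M,Z^M]]$ is a nontrivial power of $Q$, and its image lies in $U$. Hence some power of $\rho(Q)$ is unipotent. The same holds for $\rho(P)$, using $\langle P,Q,Z'\rangle$. This proves the claim if $\ch L>0$.

If $\ch L=0$, the projection $N_1\to U$ induces a homomorphism $\mathfrak n\to\mathfrak{gl}(d,L)$, by the Malcev correspondence \cite[ch.~6]{Se}. Up to a common sign, it maps $\partial_x$ and $\partial_y$ to the logarithms of the unipotent parts of $\rho(P)$ and $\rho(Q)$. The same applies to $\mathfrak n'$. By Lemma~\ref{lie} these unipotent parts are trivial, and the claim follows.

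Now suppose that $\Gamma\subset\GL(d,R)$. By the claim, some powers $P^M,Q^M$ with $M\geq1$ lie in the congruence subgroup of level $\mathfrak r$, which is nilpotent and normal. This subgroup then contains the affine maps $ZP^MZ^{-1}$ and $Z'Q^MZ'^{-1}$. Their linear parts $\left(\begin{smallmatrix}1&0\\2M&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2M\\0&1\end{smallmatrix}\right)$ generate a free group of rank two, a contradiction. \qed

\section{Resonances}

In this section we show that a faithful representation leaves room for only finitely many resonances on each line.

\sub{3.1 The characters seen by a representation}
Let $L$ be algebraically closed, and let $\rho:S_\delta\ltimes F_\delta\to\GL(d,L)$ be faithful. We let $S_\delta$ act on the matrix algebra $M_d(L)$ by conjugation.

\begin{lemma}\label{weight}
If $\chi_{\delta,n}^{d!}\neq1$, then $\ch L=\ch K$, and $\chi_{\delta,n}$ is conjugate to the character of a one-dimensional composition factor of the $S_\delta$-module $M_d(L)$.
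\end{lemma}

\begin{proof}
Apply \S1.4 to $V=\rho(F_\delta)$. Choose $g\in S_\delta$ with $\chi_{\delta,n}(g)^{d!}\ne1$. Then $F_{\delta,n}=[g^{d!},F_{\delta,n}]$, and $g^{d!}$ acts trivially on $A/J$. So $\rho(F_{\delta,n})\subset V_1$. Taking the largest $j$ with $\rho(F_{\delta,n})\subset V_j$, we obtain a nonzero equivariant additive map $F_{\delta,n}\to J^j/J^{j+1}$. Since $F_{\delta,n}\simeq K$ is either divisible or killed by $p$, we get $\ch L=\ch K$.

On the $L$-span of the image, $S_\delta$ acts through an abelian group. So this span has a one-dimensional quotient, with character $\psi$ say. We get a nonzero $k$-linear map $\mu:K\to L$ such that
\[\mu(\chi_{\delta,n}(\xi)c)=\psi(\xi)\mu(c)\qquad\text{for all }\xi\in k[S_\delta],\ c\in K.\]
Therefore $\psi(\xi)=0$ if and only if $\chi_{\delta,n}(\xi)=0$.
\end{proof}

\sub{3.2 Valuations}
We use valuations of arbitrary rank and the following standard fact. Elements $x_1,\dots,x_r\in K^*$ are algebraically independent over a subfield $F$ if and only if some valuation $v$ of $K$, trivial on $F$, makes the $v(x_i)$ linearly independent over $\Z$.

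\begin{lemma}\label{val}
Let $g_1,\dots,g_r\in K^*\times K^*$. If the $\chi_n(g_i)$ are algebraically independent over $F$ for one integer $n$, then this holds for all but at most $r$ integers $n$.
\end{lemma}

\begin{proof}
Write $g_i=(a_i,b_i)$, and choose $v$ making the $v(b_i)-nv(a_i)$ independent for the given $n$. Some $r\times r$ minor of these vectors is then a nonzero polynomial in $n$ of degree at most $r$.
\end{proof}

\sub{3.3 Proof of (C.1)}
By Lemma~\ref{ring}, it is enough to prove the following.

\begin{lemma}\label{finite}
If $S_\delta\ltimes F_\delta$ is linear, then $\delta$ has finitely many resonances.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Then $a(S_\delta)$ has an element of infinite order, so $\chi_{\delta,n}^{d!}=1$ for at most one $n$. By Lemma~\ref{weight}, the characters $\chi_{\delta,n}$ fall into finitely many conjugacy classes. An isomorphism carrying $\chi_{\delta,n}$ to $\chi_{\delta,n'}$ fixes $k_\delta$ pointwise. So a polynomial relation over $k_\delta$ between values of $\chi_{\delta,n}$ holds throughout its class.

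Some class contains infinitely many resonances. Take $g_i=(a_i,b_i)$, for $1\le i\le r$, witnessing one of them. The $\chi_n(g_i)$ are then dependent over $k_\delta$ for infinitely many $n$, and so for all $n$ by Lemma~\ref{val}. Choose one relation for each class and multiply these relations. We obtain a nonzero polynomial $\sum_mq_mX^m$ in $r$ variables such that, in multi-index notation,
\[\sum_mq_m\,b^m\,(a^{-m})^n=0\qquad\text{for all }n\geq2.\]
The $a_i$ are multiplicatively independent, so the elements $a^{-m}$ are distinct. This contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\section{Ping-Pong along a Graph}

This section reduces the linearity of $G(S,\Pi)$ to the construction of a finite graph.

\sub{4.1 Blocks}
A {\it block} is a representation of $\GL(2,K)$ over $\Omega$ of the form
\[V=(K^2)^{\sigma_1}\otimes\dots\otimes(K^2)^{\sigma_r}\otimes(\varphi\circ\det).\]
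Here $r\geq1$, the $\sigma_i$ are embeddings, $(K^2)^\sigma=K^2\otimes_{K,\sigma}\Omega$, and $\varphi:K^*\to\Omega^*$ is any character. The {\it type} of $V$ is the character
\[\Phi(a,b)=\varphi(ab)\,\sigma_1(b)\cdots\sigma_r(b)\]
of $K^*\times K^*$. For a character $\Phi$ in two variables, set $\Phi^*(a,b)=\Phi(b,a)$.

Tensor products of copies of $v_\delta$ and of $\ell_\delta$ give a vector $v_\delta^V$ and a linear form $\ell_\delta^V$. For $g\in S_\delta$ we have $gv^V_\delta=\Phi(g)v^V_\delta$ and $\ell^V_\delta\circ g=\Phi^*(g)\ell^V_\delta$. Moreover
\begin{equation}\label{pairing}
\ell^V_\delta(v^V_{\delta'})=\prod_i\sigma_i(\ell_\delta(v_{\delta'}))\neq0\quad\text{if and only if}\quad\delta\neq\delta'.
\end{equation}

\sub{4.2 Ping-pong graphs}
Fix a finite set of {\it letters} and an $S$-invariant map $\lambda$ from $\Pi$ to this set. Consider a finite oriented graph in which each edge carries a letter and each vertex $i$ carries a block $V_i$, of type $\Phi_i$. The {\it weight} of an edge from $i$ to $j$ is $\Phi_j/\Phi_i^*$. We call the graph a {\it ping-pong graph} if the following hold.

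\smallskip
(P1) For each $(\delta,n)\in\Pi$ and each edge with letter $\lambda(\delta,n)$, the restriction of its weight to $\Lambda_\delta$ is conjugate to $\chi_{\delta,n}$.

(P2) For each nonempty word in the letters, there are vertices $i,j$ such that exactly one path from $i$ to $j$ spells this word.

\smallskip\noindent
For instance, (P2) holds if exactly one edge with each letter leaves each vertex.

\begin{lemma}\label{pp}
If a ping-pong graph exists, $G(S,\Pi)$ is linear over $\Omega(t)$.
\end{lemma}

\begin{proof}
Number the letters by positive integers, and set $V=\bigoplus_iV_i$. For an edge $\epsilon$ from $i$ to $j$, let $e_{\epsilon,\delta}$ be the endomorphism of $V$ which is $w\mapsto\ell_\delta^{V_i}(w)\,v_\delta^{V_j}$ on $V_i$ and zero on the other summands. Conjugation by $g\in S_\delta$ multiplies it by $\psi_\epsilon(g)$, where $\psi_\epsilon$ is the weight of $\epsilon$. By \eqref{pairing}, we have $e_{\epsilon',\delta}\,e_{\epsilon,\delta}=0$ for all $\epsilon,\epsilon'$.

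Choose one line $\delta$ in each $S$-orbit. Write $F_\delta^\Pi=\bigoplus_lF_\delta^l$, where $F_\delta^l$ is the sum of the $F_{\delta,n}$ with $\lambda(\delta,n)=l$. Let $\epsilon$ be an edge with letter $l$. By (P1), both $F_\delta^l$ and $\Omega$ are vector spaces over the fraction field of $k[S_\delta]/\Ker\psi_\epsilon$. By cardinality, $\Omega$ has the larger dimension. So there is an injective additive map $\mu_\epsilon:F_\delta^l\to\Omega$ with $\mu_\epsilon(gfg^{-1})=\psi_\epsilon(g)\mu_\epsilon(f)$.

For $f=\sum_lf^l\in F_\delta^\Pi$, set
\[\rho(f)=1+\sum_l t^l\sum_{\epsilon\text{ with letter }l}\mu_\epsilon(f^l)\,e_{\epsilon,\delta}.\]
This is an $S_\delta$-equivariant homomorphism $F_\delta^\Pi\to\GL(V\otimes\Omega[t])$. Conjugation by $S$ transports it to the other lines of the orbit. Together with the action of $S$ on $V$, these maps define a representation $\rho$ of $G(S,\Pi)$.

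For any line $\delta$ and any nontrivial $f\in F_\delta^\Pi$, let $l(f)$ be the largest $l$ with $f^l\ne0$. Then $\rho(f)$ has degree $l(f)$ in $t$. Its leading coefficient is a combination of the $e_{\epsilon,\delta}$, over all edges with letter $l(f)$, in which every coefficient is nonzero.

Let $f=f_m\cdots f_1$ be a nonempty reduced word in the free product. The coefficient of $t^{l(f_1)+\dots+l(f_m)}$ in $\rho(f)$ is the product of these leading coefficients. Its component from $V_i$ to $V_j$ is a sum over the paths from $i$ to $j$ which spell $l(f_1)\cdots l(f_m)$. Consecutive lines are distinct, so each term is nonzero by \eqref{pairing}. By (P2), for some $i,j$ there is exactly one term. Hence $\rho(f)\neq1$.

Thus $\rho$ is faithful on the free product. Its direct sum with the natural representation of the quotient $S$ is faithful on $G(S,\Pi)$.
\end{proof}

\section{Linearity of FG Subgroups in Characteristic $p$}

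In order to build finite graphs, we need many multiplicative relations between embeddings.

\sub{5.1 Products of embeddings}
Let $E\subset K^*$ be a FG group, and set $E_0=E\cap\bar k$. The group $E/E_0$ is torsion-free, hence free. The characteristic is arbitrary in this subsection.

\begin{lemma}\label{product}
There is an integer $R\ge1$ with the following property. Any character $\theta:E\to\Omega^*$ such that $\theta(x)=x^R$ on $E_0$ is the restriction of a product $\sigma_1\cdots\sigma_R$ of $R$ embeddings, the product being taken pointwise.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_s)$ be a basis of a complement of $E_0$ in $E$. Let $X$ be the closure over $\bar k$ of the point $u$ in the torus $T=\mathbb G_m^s$. It is irreducible. Let $X_j$ be the closure of the image of the product map $X^j\to T$.

Choose $j\geq1$ with $\dim X_{j+1}=\dim X_j$. Then $X_jx=X_{j+1}$ for all $x\in X(\bar k)$, so the stabilizer of $X_j$ contains $XX^{-1}$. If this stabilizer were a proper subgroup, a nontrivial character of $T$ would be constant on $X$. A nontrivial monomial in the $u_i$ would then lie in $\bar k$, which is false. Hence $X_j=T$.

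So $\bar k(T)$ is a subfield of $\bar k(X^j)$, and any $\bar k$-embedding of $\bar k(T)$ in $\Omega$ extends to $\bar k(X^j)$. In other words, each point of $T(\Omega)$ which is generic over $\bar k$ is a product of $j$ generic points of $X$.

The point $\theta(u)\in T(\Omega)$ is a product of two generic points of $T$: take the first one generic over $\bar k(\theta(u))$. So it is a product of $R=2j$ generic points of $X$. Each of them has the form $\sigma_i(u)$ for an embedding $\sigma_i$. Since embeddings fix $E_0$, the lemma follows.
\end{proof}

Any character of $E$ extends to $K^*$, because $\Omega^*$ is divisible. We deduce:

\smallskip
$(*)$ {\it A character $\Phi:E\times E\to\Omega^*$ such that $\Phi(1,x)/\Phi(x,1)=x^R$ for all $x\in E_0$ is the restriction of the type of a block.}

\smallskip\noindent
Indeed, take $\varphi(x)=\Phi(x,1)$ and $\theta(x)=\Phi(1,x)/\Phi(x,1)$.

\sub{5.2 A graph of counters}
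In characteristic $p$, the group $E_0$ is finite, so it disappears when $S$ is neat.

\begin{lemma}\label{charp}
Let $\ch K=p$, and let $E(S)$ be FG and torsion-free. Assume that there is $N$ such that each $\chi_{\delta,n}$ with $(\delta,n)\in\Pi$ is either trivial or conjugate to one of $\chi_{\delta,2},\dots,\chi_{\delta,N}$. Then $G(S,\Pi)$ is linear.
\end{lemma}

\begin{proof}
Set $E=E(S)$. Since $E_0=1$, every character of $E\times E$ comes from a block, by $(*)$. By Lemma~\ref{product}, there are embeddings with $\sigma_1\cdots\sigma_R=1$ on $E$.

The letters are $1,\dots,N$. Set $\lambda(\delta,n)=1$ if $\chi_{\delta,n}$ is trivial. Otherwise let $\lambda(\delta,n)$ be the least $l\ge2$ such that $\chi_{\delta,n}$ is conjugate to $\chi_{\delta,l}$. For $1\le i\le R$, define characters of $E\times E$ by $\psi_{1,i}=1$, and by $\psi_{l,i}=\sigma_i\circ\chi_l$ for $l\geq2$. We have $\psi_{l,1}\cdots\psi_{l,R}=1$. So the partial product $\Psi_l(c)=\psi_{l,1}\cdots\psi_{l,c}$ is well defined for $c\in\Z/R\Z$.

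The vertices are the pairs $(c,c')$ of elements of $(\Z/R\Z)^N$. To $(c,c')$ we attach a block whose type on $E\times E$ is
\[\Phi_{c,c'}=\prod_{l=1}^N\Psi_l(c_l)\,\Psi_l(c'_l)^*.\]
The edge with letter $l$ leaving $(c,c')$ goes to $(c'+{\bf e}_l,c)$, where ${\bf e}_l$ is the $l$-th basis vector. So (P2) holds. Since $\Phi_{c,c'}^*=\Phi_{c',c}$, the weight of this edge on $E\times E$ is one of the $\psi_{l,i}$. So (P1) holds, and Lemma~\ref{pp} applies.
\end{proof}

\sub{5.3 Proof of Theorem B}
Let $\Gamma\subset\Aut_0K^2$ be FG. We may assume that $K$ is FG. Let $S$ be the group of differentials of $\Gamma$ at the origin. By \S1.1, $\Gamma\subset G(S,\Pi)$, where $\Pi=\{(\delta,n)\mid n\le N\}$ and $N$ is large. By Lemma~\ref{neat}, we may replace $S$ by a neat subgroup of finite index, and $E(S)$ is FG. Then $G(S,\Pi)$ is linear by Lemma~\ref{charp}.

If $\Gamma\subset\Aut K^2$ is FG and has a finite orbit in $\overline K^2$, then a subgroup of finite index is conjugate into $\Aut_0\overline K^2$. That subgroup is FG, hence linear, and so $\Gamma$ is linear. \qed

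\section{Linearity of $\Aut_SK^2$}

We now prove (C.2). Fix an embedding $\sigma$ such that $K$ and $\sigma(K)$ are algebraically independent over $k$.

\sub{6.1 Two independent copies of $K$}
Mixing $\iota$ and $\sigma$ allows a single weight to stand for all the nonresonant degrees.

\begin{lemma}\label{mix}
Let $F\subset K$ be a subfield, and let $g_1,\dots,g_r\in K^*\times K^*$. Assume that the $\chi_n(g_i)$ are algebraically independent over $F$ for some $n$. Let $\alpha,\beta$ be Laurent monomials in $(a,b)$ with linearly independent exponent vectors. Then the elements $\alpha(g_i)\,\sigma(\beta(g_i))$ are algebraically independent over $F$, and also over $\sigma(F)$.
\end{lemma}

\begin{proof}
Choose a valuation $v$ of $K$, trivial on $F$, for which the $v(\chi_n(g_i))$ are independent. We construct a valuation $w$ of $K\sigma(K)$ such that, for $x,y\in K^*$,
\[w(x\,\sigma(y))=0\quad\text{if and only if}\quad v(x)=v(y)=0.\]

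Let $\kappa$ be the residue field of $v\circ\sigma^{-1}$ on $\sigma(K)$. Take the Gauss extension of this valuation along a transcendence basis of $K$, and extend it to a valuation $w_2$ of $K\sigma(K)$. Then $w_2$ is trivial on $K$, and in its residue field $K$ and $\kappa$ are algebraically independent over $k$. By the same argument, $v$ extends to a valuation $w_1$ of that residue field which is trivial on $\kappa$. The composite $w$ of $w_2$ and $w_1$ has the stated property.

In particular, $w$ is trivial on $F$ and on $\sigma(F)$. Let $g=\prod g_i^{m_i}$ satisfy $w(\alpha(g)\sigma(\beta(g)))=0$. Then $v$ vanishes on $\alpha(g)$ and $\beta(g)$, hence on both coordinates of $g$, hence on $\chi_n(g)$. So all the $m_i$ are zero, and we conclude by \S3.2.
\end{proof}

\sub{6.2 The nonresonant case}
No finite generation is needed for the next result.

\begin{lemma}\label{nonres}
The group $\Aut_SK^2$ is linear under either of the following hypotheses.

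(a) No line is resonant, and all the groups $a(S_\delta)$ are torsion-free.

(b) There is $m\geq1$ which kills the torsion subgroup of every $\Lambda_\delta$, and every $\chi_{\delta,n}$ is generic over this torsion subgroup.
\end{lemma}

\begin{proof}
(a) Take one letter, and two vertices carrying the blocks $(K^2)^\iota$ and $(K^2)^\sigma$, with one edge in each direction. The weights are $\sigma(b)/a$ and $b/\sigma(a)$. On $\Ker a$ they restrict to $\sigma(b)$ and $b$. They are generic over $\Ker a$ by Lemma~\ref{mix}, with $F=k_\delta$. So Lemma~\ref{generic} gives (P1), and Lemma~\ref{pp} applies.

(b) Let $\lambda(\delta,n)$ be the class of $n$ modulo $m$. The vertices are the triples $(j,e,\tau)$ with $1\le j\le m$, $0\le e<m$ and $\tau\in\{\iota,\sigma\}$. Such a vertex carries a block of type $\tau(a^eb^{e+j})$. The edge with letter $n$ goes from it to $(j',e',\tau')$, where $\tau'\ne\tau$ and
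\[j'\equiv n+1-j,\qquad e'\equiv e+1-j'\pmod m.\]
Its weight is $\tau'(a^{e'}b^{e'+j'})/\tau(a^{e+j}b^e)$. On the torsion subgroup of $\Lambda_\delta$, this equals $ba^{-n}$. It is generic over that subgroup by Lemma~\ref{mix} with $F=k$, because $(e'+j')(e+j)>ee'$. We conclude as before.
\end{proof}

\sub{6.3 Finitely many resonant groups}
In characteristic zero, the algebraic eigenvalues prevent us from using the counters of \S5.2. Instead, we read the letters in long groups and close a cycle after each group.

\begin{lemma}\label{flower}
Let $E=E(S)$ be FG and torsion-free, and let each line have finitely many resonances. Let $\Delta$ be an $S$-stable set of lines such that only finitely many groups $\Lambda_\delta$ come from resonant lines of $\Delta$. Then $S$ and the $F_\delta$ with $\delta\in\Delta$ generate a linear group.
\end{lemma}

\begin{proof}
{\it Step 1: algebraic eigenvalues.} We claim that $\Lambda_\delta\cap(E_0\times E_0)=1$ for every line $\delta$. Let $g\in S_\delta$ have algebraic eigenvalues. If $a(g)\neq1$, then $a(g)$ has infinite order and every $n$ is a resonance of $\delta$. If $a(g)=1\neq b(g)$, the same argument applies to the other eigenline of $g$. This proves the claim.

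\smallskip
{\it Step 2: letters and admissible weights.} Choose $N\ge2$ larger than all the resonances of the lines of $\Delta$. Give the letter $\circ$ to all the pairs $(\delta,n)$ with $\delta\in\Delta$ such that $n$ is not a resonance. By Lemma~\ref{generic}, $\chi_{\delta,n}$ is then conjugate to $\chi_{\delta,N}$. Give the letter $(\Lambda_\delta,n)$ to each other pair with $\delta\in\Delta$. There are finitely many letters. Attach to each letter $l$ an integer $n(l)$ and a subgroup $\Lambda(l)\subset E\times E$, as follows:
\[n(\circ)=N,\quad\Lambda(\circ)=1\times E;\qquad n(\Lambda_\delta,n)=n,\quad \Lambda(\Lambda_\delta,n)=\Lambda_\delta.\]

Call a character of $E\times E$ {\it admissible} for $l$ if it has the form $\gamma\cdot(\tau\circ\chi_{n(l)})$, where $\tau$ is an embedding and $\gamma:E\times E\to\bar k^*$ is a character trivial on $\Lambda(l)$. Such a weight satisfies (P1). This is clear if $l\neq\circ$. If $l=\circ$ it follows from Lemma~\ref{generic}, since algebraic factors do not affect genericity.

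Let $R$ be as in Lemma~\ref{product}, and set $m=2RN$. Take a base vertex carrying $(K^2)^\iota$, of type $\Phi_0(a,b)=b$. For each word $l_1\cdots l_m$, we shall attach at the base a cycle of length $m$ which spells this word and satisfies (P1). Distinct cycles meet only at the base.

The resulting graph satisfies (P2). Indeed, cut a word into pieces of length $m$ and a shorter remainder. Choose a cycle which begins with this remainder, and let $j$ be the vertex reached after reading it. Exactly one path from the base to $j$ spells the word.

If all the $l_i$ equal $\circ$, we let the blocks $(K^2)^\iota$ and $(K^2)^\sigma$ alternate. Then (P1) holds as in Lemma~\ref{nonres}(a). From now on, fix an index $h$ with $l_h\neq\circ$, and write $n_i=n(l_i)$.

\smallskip
{\it Step 3: the cycle on $E_0\times E_0$.} Set $r_0=r_m=1$, and $r_i=R$ for $0<i<m$. There are integers $e_0,\dots,e_m$ with $e_0=e_m=0$ and
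\[e_i+r_i-e_{i-1}=1\qquad\text{for all }i\neq h.\]
Indeed, solve forwards for $i<h$ and backwards for $i>h$. On $E_0\times E_0$, define
\[\Phi^0_i(a,b)=a^{e_i}b^{e_i+r_i},\qquad\gamma^0_i=\Phi_i^0\big/\big((\Phi^0_{i-1})^*\,\chi_{n_i}\big).\]
The character $\gamma_i^0$ is trivial on $\Lambda(l_i)\cap(E_0\times E_0)$. If $l_i=\circ$, this is the equation above. Otherwise it follows from Step 1. Since $\bar k^*$ is divisible, $\gamma_i^0$ extends to a character $\gamma_i:E\times E\to\bar k^*$ which is trivial on $\Lambda(l_i)$.

Given embeddings $\tau_1,\dots,\tau_m$, define characters of $E\times E$ by
\[\psi_i=\gamma_i\cdot(\tau_i\circ\chi_{n_i}),\qquad\Phi_i=\psi_i\,\Phi_{i-1}^*.\]
Each $\psi_i$ is admissible for $l_i$. By induction, $\Phi_i$ restricts to $\Phi_i^0$ on $E_0\times E_0$. So for $0<i<m$, the character $\Phi_i$ comes from a block, by $(*)$. It remains to choose the $\tau_i$ so that $\Phi_m=\Phi_0$.

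\smallskip
{\it Step 4: closing the cycle.} We have
\[\Phi_m/\Phi_0=\prod_{i\text{ even}}\psi_i\prod_{i\text{ odd}}\psi_i^*.\]
Let $\Theta$ be the value of this product when all the $\tau_i$ equal $\iota$. It is trivial on $E_0\times E_0$.

Since $2\le n_i\le N$, there is a set $I$ of $R$ even indices on which $n_i$ has a constant value $n$. Likewise there is a set $I'$ of $R$ odd indices on which it has a constant value $n'$. Take $\tau_i=\iota$ outside $I\cup I'$. Let $\xi,\xi'$ be arbitrary characters $E/E_0\to\Omega^*$. By Lemma~\ref{product}, we can arrange that
\[\prod_{i\in I}\tau_i(x)=x^R\xi(x),\qquad\prod_{i\in I'}\tau_i(x)=x^R\xi'(x)\qquad\text{for }x\in E.\]
Then
\[(\Phi_m/\Phi_0)(a,b)=\Theta(a,b)\cdot(\xi^{-n}\xi')(a)\cdot(\xi\,\xi'^{-n'})(b).\]
The group of characters of $E/E_0$ is divisible, and $nn'-1\neq0$. So we can choose $\xi$ and $\xi'$ to make the right side trivial. This closes the cycle, and Lemma~\ref{pp} applies.
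\end{proof}

\sub{6.4 Proof of (C.2)}
By \S1.3, we may assume that $S$ is neat. Hypothesis (ii) is preserved, because a FG group has finitely many subgroups of bounded index. Case (i) is Lemma~\ref{nonres}(a). Case (ii) is Lemma~\ref{flower}, with $\Delta$ the set of all lines. In case (iii), let $N\geq2$ exceed all the resonances. For $n\geq N$, the character $\chi_{\delta,n}$ is conjugate to $\chi_{\delta,N}$ by Lemma~\ref{generic}. So Lemma~\ref{charp} applies. \qed

\section{An Obstruction to Gluing}

This section proves Theorem D. The idea is to create resonances of unbounded size, on different lines, in a group containing a homothety.

\sub{7.1 The group $S$}
Let $K=\Q(s,z,u)$. Set $D=\diag(s,1)$, $Z=\diag(z,1)$ and
\[A=\begin{pmatrix}1&1\\1-u^{-2}&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&u\\u^{-1}-u&1\end{pmatrix},\qquad B=s\,ZCZ.\]
Let $S'=\langle A,B,D\rangle$, let $\zeta=z\cdot\id$, and let $S=\langle\zeta,S'\rangle$.

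\begin{lemma}\label{free}
No nontrivial reduced word in $A,B,D$ is a scalar matrix. Hence $S'$ is free, and $S=\langle\zeta\rangle\times S'$.
\end{lemma}

\begin{proof}
This is clear for powers of $D$. Up to a scalar, any other reduced word has the form $X_0C_1X_1\cdots C_qX_q$ with $q\geq1$. Here each $C_i$ is $C^{\pm1}$ or a nontrivial power of $A$, and $X_i=\diag(x_i,1)$ for a Laurent monomial $x_i$ in $s,z$. Since the word is reduced, $x_i\neq1$ for $0<i<q$.

All the entries of the $C_i$ are nonzero elements of $\Q(u)$. Indeed, for $j>0$ the entries of $A^j$ are nonzero polynomials in $1-u^{-2}$ with nonnegative coefficients, and negative powers are given by the adjugate.

Choose a total order on the group of monomials in $s,z$. In the expansion of any entry of $C_1X_1\cdots X_{q-1}C_q$, the largest monomial occurs exactly once: it is obtained by taking the factor $x_i$ precisely when $x_i>1$. So all the entries are nonzero, and the word is not scalar.
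\end{proof}

\sub{7.2 The stabilizers}
The entries of the elements of $S$ lie in the normal ring $\Q[s^{\pm1},z^{\pm1},u^{\pm1}]$. So their eigenvalues in $K$ are units of this ring, that is, rational multiples of monomials.

\begin{lemma}\label{one}
Each line has at most one resonance, and each group $S_\delta\ltimes F_\delta$ embeds in $\GL(6,\Omega)$.
\end{lemma}

\begin{proof}
The group $S'_\delta$ is solvable and free, hence generated by one element $g$. So $\Lambda_\delta$ is generated by $(z,z)$ and $(a,b)=(a(g),b(g))$.

At $u=1$, the generators of $S'$ become upper triangular. Let $i$ and $j$ be the exponent sums of $D$ and $B$ in $g$. Then $a$ and $b$ specialize to $s^{i+j}z^{2j}$ and $s^j$, in some order. Hence they are monomials with coefficient $1$, and $a(S_\delta)$ is torsion-free. Moreover, if both are algebraic over $\Q(z)$, then $i=j=0$ and $a=b=1$.

If $(a,b)\neq(1,1)$, it follows that $\chi_n(a,b)$ is algebraic over $\Q(z)$ for at most one $n$. So in all cases, $\chi_n$ is injective on $\Q[\Lambda_\delta]$ for every $n\geq2$, with at most one exception. Only this exception can be a resonance.

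Thus the $\chi_{\delta,n}$ form at most two conjugacy classes. As in Lemma~\ref{pp}, the part of $F_\delta$ belonging to each class embeds equivariantly in $\Omega$. So $S_\delta\ltimes F_\delta$ embeds in the product of $\GL(2,K)$ and two copies of the affine group of the line $\Omega$.
\end{proof}

\sub{7.3 Proof of Theorem D}
For $X=\diag(x,1)$, a direct computation shows that $XAXC$ has trace $x^2+1$ and determinant $x^2$. So its eigenvalues are $1$ and $x^2$. For $m\geq1$, the element
\[w_m=D^mAD^mB\]
is conjugate to $s\,XAXC$ with $x=zs^m$. Hence it stabilizes a line $\delta_m$ with $a(w_m)=s$ and $b(w_m)=z^2s^{2m+1}$. The character $\chi_{\delta_m,2m+1}$ takes the values $z^2$ at $w_m$ and $z^{-2m}$ at $\zeta$.

Suppose that $\Aut_SK^2$ is linear over a ring. By Lemma~\ref{ring}, it has a faithful representation $\rho$ in some $\GL(d,L)$, with $L$ algebraically closed. By Lemma~\ref{weight}, $\ch L=0$ and $\chi_{\delta_m,2m+1}$ is conjugate to the character $\psi_m$ of a composition factor of $M_d(L)$. Therefore $\psi_m(\zeta)$ is transcendental over $\Q$, and
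\[\psi_m(w_m)^m=\psi_m(\zeta)^{-1}.\]
The number $\psi_m(\zeta)$ is an eigenvalue of $\zeta$ on $M_d(L)$. So it has the same value $y$ for infinitely many $m$.

Let $L_0$ be the field generated by $y$ and the entries of $\rho(S)$. It is FG, so it has a valuation $\nu$ with values in $\Z$ and $\nu(y)>0$. The number $\psi_m(w_m)$ is an eigenvalue of a matrix of size $d^2$ over $L_0$. Thus $y$ has an $m$-th root in an extension of $L_0$ of degree at most $d^2$. This forces $m\le d^2\nu(y)$ for infinitely many $m$, which is absurd. With Lemma~\ref{one}, the theorem is proved. \qed

\section{Some Corollaries}

\sub{8.1 Proof of (E.1)}
If $\langle S,F_\delta\rangle$ is linear, then $\delta$ has finitely many resonances by Lemma~\ref{finite}. Conversely, let $\Delta$ be the union of the $S$-orbits of $\delta_1,\dots,\delta_r$. Apply Lemma~\ref{flower} to $\Delta$ and to a neat subgroup of finite index in $S$. \qed

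\sub{8.2 Proof of (E.2)}
Since $ab=1$ on $\Lambda_\delta$, we have $k_\delta=k$ and $\chi_n=a^{-n-1}$. If the condition fails at $\delta$, then every $n$ is a resonance, and (C.1) applies. If it holds, no line is resonant. We then use (C.2)(i) when $S$ is FG. When $K$ is FG, it contains finitely many roots of unity, and we use Lemma~\ref{nonres}(b). \qed

\sub{8.3 Proof of (E.3)}
Here $K$ has transcendence degree $1$ over $\F_p$. Suppose first that $S$ contains a diagonalizable subgroup $T\simeq\Z^2$. For one of its eigenlines $\delta$, the group $a(T)$ is infinite, and $\Lambda_\delta$ has rank at least $2$. So either $a(S_\delta)$ has rank at least $2$, or it has rank $1$ and $k_\delta$ is transcendental over $\F_p$. In both cases every $n$ is a resonance, and $\Aut_SK^2$ is not linear.

Now assume that there is no such $T$. We claim that each $\Lambda_\delta$ has rank at most $1$. Otherwise, let $g,h\in S_\delta$ have independent images in $\Lambda_\delta$. They act on the affine line $\mathbb P^1_K\setminus\{\delta\}$, with multipliers $\beta$ and $\beta'$. If both multipliers are roots of unity, suitable powers of $g$ and $h$ are scalar, and they generate a forbidden subgroup.

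So we may assume that $\beta$ is transcendental, and that $g$ and $h$ act as $x\mapsto\beta x$ and $x\mapsto\beta'x+c$. Set $\mathcal O=\F_p[\beta^{\pm1},\beta'^{\pm1}]$. The derived group of $\langle g,h\rangle$ contains the translations by all elements of $(\beta-1)\mathcal Oc$. The ring $\mathcal O/(\beta-1)$ is finite, and $x\mapsto\beta'x+1$ permutes it. So $h^M(0)\in(\beta-1)\mathcal Oc$ for some $M\ge1$. Multiplying $h^M$ by an element of the derived group, we obtain an element which fixes $0$ and has the same eigenvalues as $h^M$. Together with $g$, it generates a forbidden subgroup. This proves the claim.

Finally, we may assume that $S$ is neat, and $E(S)$ is FG by Lemma~\ref{neat}. Then $\Lambda_\delta$ is generated by one element $g$, and each $\chi_n(g)$ is either $1$ or transcendental. If $g\neq1$, at most one of $\chi_2(g)$ and $\chi_3(g)$ equals $1$. Hence each $\chi_{\delta,n}$ is trivial or conjugate to $\chi_{\delta,2}$ or $\chi_{\delta,3}$. By Lemma~\ref{charp}, $\Aut_SK^2$ is linear. \qed

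\end{document}
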